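# Kimura's formula and the rule b/c > k on graphs at fixed selection intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate fixation probabilities for evolutionary games with death–birth updating when the selection intensity is small but independent of the population size. For the donation game, Kimura's formula holds on every regular graph. This proves the rule $b/c>k$ with no assumption on mixing, symmetry or transience. On two-dimensional lattices the same holds for every $2\times2$ game, so weak selection generically permits neither coexistence nor bistability. On bounded-degree expanders, regular or not, we obtain Kimura's formula for every $2\times2$ game, and the exact exponent of the coexistence time. We also prove a non-asymptotic replicator approximation, and show that the Ohtsuki–Nowak equation has the wrong coefficients on random regular graphs.

## 1. Introduction

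Let $q$ be the random walk kernel of a connected simple graph of bounded degree, with vertex set $V$ and $N=|V|$. A configuration $\xi$ assigns a strategy to each vertex. Given a payoff matrix $\Pi$ and a selection intensity $w>0$, the fitness of $y$ is
$$1-w+w\sum_z q(y,z)\,\Pi(\xi(y),\xi(z)).$$
At rate 1, each vertex copies a neighbour chosen with probability proportional to fitness. For $w=0$ this is the voter model.

Unless stated otherwise there are two strategies, 1 and 0. We write $\rho(\xi)$ for the probability that strategy 1 fixes from $\xi$. We write $\rho_i$ for the fixation probability of a single $i$-player placed uniformly at random. The *donation game* is $\Pi(i,j)=-ci+bj$.

### Previous results

Using pair approximation, Ohtsuki, Hauert, Lieberman and Nowak [OHLN] predicted that selection favours cooperation on a large graph of degree $k$ when $b/c>k$. Ohtsuki and Nowak [ON] predicted an explicit replicator equation on random regular graphs, and conjectured that it extends to non-regular graphs. Apart from exactly solvable graphs such as cycles, the strongest rigorous results I know are these.

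* **Fixed graph, $w\to0$.** Chen [C13] proved the rule on regular graphs, and Allen et al. [A+] found the first-order criterion on all weighted graphs. The admissible range of $w$ depends on the graph.
* **$w=O(1/N)$.** Chen [C18] proved a diffusion limit under mixing conditions.
* **$1/N\ll w\ll1$.** Cox and Durrett [CD] proved deterministic limits on tori of dimension $d\ge3$, and Chen [C20] proved convergence to a replicator equation under general mixing conditions. These limits do not give the fixation probability of a mutant. The work [C20] does not decide whether the coefficients in [ON] are correct for general games.
* **Fixed small $w$.** Cox, Durrett and Perkins [CDP] proved the rule $b/c>k$ on $\mathbb Z^d$, $d\ge3$, and Durrett [D] treated other games there. On $\mathbb Z^2$ there are survival and coexistence theorems for classes of voter model perturbations [CP08, CMP, CP23].
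* **Persistence.** For a related model on random graphs, Huo and Durrett [HD] proved coexistence for polynomially long times and expected exponential ones.

Passing from the first regime to fixed $w$ is not a formality. The limits $w\to0$ and $N\to\infty$ do not commute even in well-mixed populations [SA].

### All regular graphs

Every $2\times2$ game can be written uniquely as
$$\Pi(i,j)=\text{const}-c\,(i-\tfrac12)+b\,(j-\tfrac12)+\Delta\,(i-\tfrac12)(j-\tfrac12).$$
The donation game has $\Delta=0$. On a $k$-regular graph put
$$s=\frac bk-c=\frac{(k+1)(\Pi_{11}-\Pi_{00})+(k-1)(\Pi_{10}-\Pi_{01})}{2k}.$$
Kimura's function [K] is $K(\lambda,z)=(1-e^{-\lambda z})/(1-e^{-\lambda N})$, with $K(0,z)=z/N$.

**Theorem 1.** *There is a constant $C$, depending only on $\Pi$, such that the following holds for all $0<w\le1/C$ on every connected $k$-regular graph, $k\ge2$. Let $\lambda_\pm=w(s\pm|\Delta|/2)\pm Cw^2$, and let $n$ be the number of 1-players in the initial configuration $\xi$.*

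*(a) If the graph is finite, then $\rho(\xi)=K(\lambda,z)$ for some $\lambda\in[\lambda_-,\lambda_+]$ and some $z$ with $|z-n|\le Cw\min(n,N-n)$.*

*(b) Let the graph be infinite and $n<\infty$. If $\lambda_->0$, strategy 1 survives forever with probability $1-e^{-\lambda z}$, for some $\lambda\in[\lambda_-,\lambda_+]$ and $|z-n|\le Cwn$. If $\lambda_+<0$, it dies out almost surely.*

*(c) If the graph has subexponential growth, $n=\infty$ and $\lambda_->0$, then almost surely every vertex eventually plays 1 forever.*

For a single cooperator in the donation game, (a) gives
$$\rho_1=(1+O(w))\,\frac{\lambda}{1-e^{-\lambda N}},\qquad \lambda=w\Big(\frac bk-c\Big)+O(w^2),$$
uniformly over all regular graphs. Since $x/(1-e^{-x})\ge1+x/2$ and $x/(e^x-1)\le(1+x/2)^{-1}$ for $x>0$, we obtain, after enlarging $C$:

> If $s=b/k-c>0$, then $\rho_1>1/N>\rho_0$ on every connected $k$-regular graph with $N\ge C/s$, for every $0<w\le s/C$. The symmetric statement holds if $s<0$.

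### All games in two dimensions

Give $\mathbb Z^2$ a finite neighbourhood of size $k$ that excludes $0$, generates $\mathbb Z^2$, and is invariant under the symmetries of the square. The von Neumann and Moore neighbourhoods are examples.

**Theorem 2.** *For every $2\times2$ game and every $\eta>0$ there are $w_0>0$ and $M_0$ with the following property. For $0<w\le w_0$, conclusions (a)–(c) hold on $\mathbb Z^2$ and on all tori $(\mathbb Z/M\mathbb Z)^2$ with $M\ge M_0$, with $\lambda_\pm=w(s\pm\eta)$ and with $\eta$ in place of $Cw$ in the bounds on $z$.*

So whenever $s\ne0$, one strategy takes over the plane under weak selection. This includes hawk–dove and coordination games.

### All games on expanders

Let $V$ be finite, let $\pi$ be the stationary law of $q$, and put $m=N\pi$. Let $U_0,\dots,U_3$ be consecutive positions of a stationary discrete-time $q$-walk. Start rate-one coalescing $q$-walks $B^i$ from the $U_i$. For a horizon $T$ define
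$$\alpha=\mathbb P(B^0_T\ne B^2_T=B^3_T),\qquad \beta=\mathbb P(B^2_T\ne B^0_T=B^3_T),$$
$$\chi=\mathbb P(B^0_T,B^2_T,B^3_T\text{ are distinct}),\qquad \nu=\mathbb E[m(U_1);B^1_T\ne B^2_T],$$
$$\tilde\Pi_{ij}=\chi\Pi_{ij}+\alpha(\Pi_{ii}-\Pi_{jj})+\beta(\Pi_{ij}-\Pi_{ji}).$$

Consider a sequence of graphs with $N\to\infty$, uniformly bounded degrees, and spectral gaps at least $g>0$. Along a subsequence, the four coefficients converge when $T\to\infty$ and $T=o(N)$. By Lemma 8(a), the limits do not depend on the choice of $T$. Section 6 shows that $\nu>0$. Using these limits, put
$$\sigma(u)=\frac{u(\tilde\Pi_{11}-\tilde\Pi_{01})+(1-u)(\tilde\Pi_{10}-\tilde\Pi_{00})}{\nu},\qquad \Psi(u)=\int_0^u\sigma,$$
$$\Lambda=Nw,\qquad I=\int_0^1e^{-\Lambda\Psi(u)}\,du.$$

**Theorem 3.** *Along such a sequence let $w\to0$ at any rate.*

*(a) $\rho_1=e^{o(\Lambda)}/(NI)$, and $\log(\rho_1/\rho_0)=\Lambda(\sigma(\frac12)+o(1))$.*

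*(b) If $\sigma(0)>0$ and $\sigma(\frac12)>0$, then $\rho_1\sim1/(NI)$. In particular $\rho_1\sim w\sigma(0)$ when $\Lambda\to\infty$.*

*(c) Suppose $\sigma(0)>0>\sigma(1)$ and $\Lambda/\log N\to\infty$. Suppose the initial $\pi$-density of 1-players converges in $(0,1)$. Then the absorption time $\tau$ satisfies*
$$\Lambda^{-1}\log\tau\to\max_{[0,1]}\Psi-\max(\Psi(0),\Psi(1))\quad\text{in probability.}$$

Because the rate is arbitrary, these are uniform statements. For example, fix $\Pi$, the degree bound, $g$ and $\eta>0$. There are $w_0,N_0$ such that $\log(\rho_1/\rho_0)/(Nw)$ is within $\eta$ of its limit as $w\downarrow0$, for all $w\le w_0$ and all such graphs with $N\ge N_0$. (Otherwise apply (a) twice to a violating sequence.) Thus the first-order criterion of [A+] remains valid at fixed $w$ on expanders.

### The replicator equation

The next theorem is a quantitative version of the law of large numbers in [C20], without mutation. It allows any finite set of strategies, and any irreducible reversible kernel $q$ on a finite set, with zero diagonal and gap $g$. Let $p_i(\xi)=\pi\{x:\xi(x)=i\}$.

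**Theorem 4.** *Let $T=g^{-1}\log(1/w)$, and let $X$ solve*
$$\dot X_i=X_i\big((\tilde\Pi X)_i-X\cdot\tilde\Pi X\big),\qquad X(0)=p(\xi_0).$$
*There is $C=C(\Pi)$ such that for $w\le1/C$, $t_0\ge1$ and $0<a\le1$,*
$$\mathbb P\Big(\sup_{t\le t_0}|p(\xi_{t/w})-X(t)|_\infty>e^{Ct_0}\big(a+(w+\pi_{\max})T\big)\Big)\le C\exp\Big(-\frac{a^2w}{Ct_0\pi_{\max}}\Big).$$

**Theorem 5.** *On uniformly random $k$-regular graphs, $k\ge3$, the limiting coefficients satisfy*
$$\alpha+\beta+\chi=\nu=\frac{k-2}{k-1},\qquad \alpha-\beta=\frac\nu k,\qquad 0<\chi<\chi_{\rm ON}:=\nu\,\frac{(k+1)(k-2)}{k^2}.$$

The equation of [ON] has $\alpha/\chi=1/(k-2)$ and $\beta/\chi=1/((k+1)(k-2))$, which would force $\chi=\chi_{\rm ON}$. It is therefore incorrect for every $k\ge3$, even up to a change of time.

The error can be qualitative. Here $\sigma(u)=s+(\chi/\nu)\Delta(u-\frac12)$. If $\Delta<0$ and $\chi|\Delta|<2\nu s<\chi_{\rm ON}|\Delta|$, then [ON] predicts stable coexistence, while in fact strategy 1 dominates.

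### Method and scope

We add to the number of 1-players a small corrector, built from the voter model run for a short time. Every resulting error is controlled by the number of discordant edges, which also controls the noise. Exponential martingales then work uniformly in $N$, as they do for constant fitness [LHN].

Correctors are classical in averaging theory [EK]. Identity (5) below is a pointwise form of the meeting-time recursion used in [A+, C20]. Lemma 8(b) follows an idea from [CCC].

We do not determine the winner when $|s|\le|\Delta|/2$ on general regular graphs. Theorem 3 does not cover unbounded degrees.

## 2. Preliminaries

Constants depend only on $\Pi$, and also on the neighbourhood in Section 4, and on the degree bound and $g$ in Section 6. Constants $C_T$ may also depend on $T$.

Put $m\equiv1$ on infinite regular graphs. Write $\langle f,f'\rangle=\sum_xm(x)f(x)f'(x)$, $|\xi|=\langle1,\xi\rangle$ and $q_t=e^{t(q-1)}$. Under $\mathbb E_x$, let $(U_1,U_2,\dots)$ and $(U_1,U_0,\dots)$ be independent $q$-walks from $U_1=x$.

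Let $L_w$ be the generator of the game, let $L=L_0$, and let $P_t=e^{tL}$. Write $\nabla_xF$ for the change in $F$ when the strategy at $x$ changes. Put
$$e(x,y)=1\{\xi(x)\ne\xi(y)\},\qquad\delta_x=\sum_yq(x,y)e(x,y).$$

Let $\mathrm{pay}(y)$ be the payoff of $y$. Vertex $x$ copies $y$ at rate
$$q(x,y)\big[1+w\big(\mathrm{pay}(y)-q\,\mathrm{pay}(x)\big)+O(w^2)\big].$$
Hence $x$ changes strategy at rate $(1+O(w))\delta_x$, and
$$|(L_w-L)F|\le Cw\sum_x\delta_x\|\nabla_xF\|_\infty,\tag{1}$$
$$L_w\xi(x)=(q-1)\xi(x)+wd_x+O(w^2\delta_x),\tag{2}$$
where
$$d_x=\mathbb E_x\big[(\xi(U_2)-\xi(U_0))\,\Pi(\xi(U_2),\xi(U_3))\big].$$
With more strategies, (2) holds for the indicator of each strategy.

A *local functional* with weight $\varphi:V\to\mathbb R$ is a function
$$H^\varphi(\xi)=\sum_xm(x)\varphi(x)\,\mathbb E_x\,h_x\big(\xi(U_0),\dots,\xi(U_3)\big),$$
where $|h_x|\le C$ and $h_x$ vanishes on constant tuples. An example is $D^\varphi=\sum_xm(x)\varphi(x)d_x$. By voter model duality, $P_tH^\varphi$ is obtained by replacing each $U_i$ with $B^i_t$.

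**Lemma 6.** *We have*
$$|\nabla_zP_tH^\varphi|\le Cm(z)\sum_{j=0}^2(q^jq_t|\varphi|)(z).$$
*The function $G=\int_0^tP_rH^\varphi\,dr$ vanishes on constant configurations, and $LG=P_tH^\varphi-H^\varphi$.*

*Proof.* Changing $\xi(z)$ matters only if some $B^i_t$ equals $z$. By reversibility,
$$m(x)\,\mathbb P_x(B^i_t=z)=m(z)\,(q^{|i-1|}q_t)(z,x).$$
Summing over $x$ and $i$ gives the bound. The identity is Kolmogorov's equation. ∎

On infinite graphs we use two settings. In the first, $\varphi$ is summable. Then all our functions are continuous with summable gradients, so they lie in the domain of the generators [L, Ch. I]. In the second, $\varphi\equiv1$ and $|\xi|<\infty$. Then the process is a non-explosive chain on finite sets, with jump rate $O(|\xi|)$, and our functionals are $O(|\xi|)$. The generator calculations below are valid in both settings.

## 3. Regular graphs: proof of Theorem 1

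In Sections 3 and 4, $m\equiv1$ and $\varphi(x)=e^{-\varepsilon\,\mathrm{dist}(o,x)}$ for a fixed vertex $o$. For (a) and (b) we take $\varepsilon=0$. For (c) we take $\varepsilon>0$, so that $\varphi$ is summable. Put
$$D=D^\varphi,\qquad\mathcal E=\tfrac12\sum_x\varphi(x)\delta_x.$$

Write $F\preceq F'$ *with constant $A\ge1$* if, for each such weight with $\varepsilon\le1/A$, there is a function $G$ vanishing on constant configurations such that
$$|\nabla_xG|\le A\varphi(x),\qquad F\le F'+LG+A\varepsilon\mathcal E.$$
When $\varepsilon>0$ we also require $G$ to be continuous. This relation is transitive and additive, with the constants adding. Write $F\simeq F'$ if it holds in both directions.

**Proposition 7.** *Suppose $a_-\mathcal E\preceq D\preceq a_+\mathcal E$ with constant $A$, where $a_-\le a_+$ and $|a_\pm|\le C$. Then for $w\le1/(C_1A)$, conclusions (a)–(c) hold with $\lambda_\pm=wa_\pm\pm C_1Aw^2$, and with $Aw$ in the bounds on $z$. The constant $C_1$ does not depend on $A$.*

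*Proof.* Take $\varepsilon\le w^2$. Let $G$ be the corrector for the lower bound, and put $Z=\langle\varphi,\xi\rangle+wG$. By the symmetry of $q$,
$$L\langle\varphi,\xi\rangle=\tfrac12\sum_{x,y}q(x,y)(\varphi(x)-\varphi(y))(\xi(y)-\xi(x))=O(\varepsilon\mathcal E).$$
So (1) and (2) give
$$L_wZ\ge(wa_--CAw^2)\,\mathcal E,\qquad|\nabla_xZ|=\varphi(x)(1+O(Aw)).\tag{3}$$

Let $f_\lambda(z)=\int_0^ze^{-\lambda y}dy$. For $\lambda=O(w)$ and $|t|\le2$,
$$f_\lambda(z+t)-f_\lambda(z)=e^{-\lambda z}\big(t-\tfrac12\lambda t^2+O(w^2|t|)\big).$$
Suppose that $\varphi\equiv1$ or that $\lambda\ge0$. Using $\varphi^2\le\varphi$ in the second case, we get
$$L_wf_\lambda(Z)\ge e^{-\lambda Z}(wa_--\lambda-CAw^2)\,\mathcal E.$$
Hence $f_{\lambda_-}(Z)$ is a local submartingale when $C_1$ is large. When $\varphi\equiv1$, the upper bound on $D$ similarly gives a function $Z'$ such that $f_{\lambda_+}(Z')$ is a local supermartingale.

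(a) Both $Z$ and $Z'$ equal $0$ and $N$ at the two absorbing states. Initially they differ from $n$ by at most $Aw\min(n,N-n)$. Optional stopping gives
$$K(\lambda_-,Z(\xi))\le\rho(\xi)\le K(\lambda_+,Z'(\xi)).$$
Now apply the intermediate value theorem.

(b) The count $|\xi_t|$ moves up and down at rates $(1+O(w))\mathcal E$ each. So for each $M>n$ it almost surely hits $0$ or $M$. By optional stopping, the probability of hitting $M$ lies between
$$\frac{f_{\lambda_-}(Z(\xi))}{f_{\lambda_-}(2M)}\quad\text{and}\quad\frac{f_{\lambda_+}(Z'(\xi))}{f_{\lambda_+}(M/2)}.$$
Let $M\to\infty$.

(c) The function $Z$ is bounded, and $L_wZ\ge\lambda_-\mathcal E$ by (3). Thus $\mathbb E\int_0^\infty\mathcal E(\xi_t)\,dt<\infty$. Each vertex therefore flips finitely often, and the limiting configuration has no discordant edge.

Since $e^{-\lambda_-Z}$ is a bounded supermartingale, the limit is all 0 with probability at most $\exp(-\lambda_-\langle\varphi,\xi\rangle/2)$. This tends to $0$ as $\varepsilon\downarrow0$, because $n=\infty$. ∎

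*Proof of Theorem 1.* Write $[F]=\sum_x\varphi(x)\mathbb E_xF$ and $e_{ij}=e(U_i,U_j)$. Put $E_j=\frac12[e_{1,1+j}]$, so that $E_1=\mathcal E$.

Counting measure is stationary for $q$, and $\varphi(U_i)=e^{O(\varepsilon)}\varphi(U_1)$ for bounded $i$. Together with the triangle inequality for $e$, this gives, for bounded $i$ and $j$,
$$E_j\le C\mathcal E,\qquad[e_{i,i+j}]=2E_j+O(\varepsilon\mathcal E),\qquad|\nabla_xE_j|\le C\varphi(x).$$

We have $\mathbb E_x[\xi(U_2)-\xi(U_0)]=0$, and
$$(\xi(U_2)-\xi(U_0))(\xi(U_2)-\tfrac12)=\tfrac12e_{02},$$
$$(\xi(U_2)-\xi(U_0))(\xi(U_3)-\tfrac12)=\tfrac12(e_{03}-e_{23}).$$
Therefore
$$D=-cE_2+b(E_3-E_1)+\Delta Y+O(\varepsilon\mathcal E),\qquad Y=\tfrac12\big[e_{02}\,(\xi(U_3)-\tfrac12)\big].\tag{4}$$

For $x\ne y$,
$$Le(x,y)=\sum_zq(x,z)e(z,y)+\sum_zq(y,z)e(x,z)-2e(x,y).$$
For $x=y$, the left side is $0$ and the right side is $2\delta_x$. Hence, for $j=1,2$,
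$$LE_j=2E_{j+1}-2E_j-\sum_x\varphi(x)q^j(x,x)\delta_x+O(\varepsilon\mathcal E).\tag{5}$$
Since $q(x,x)=0$ and $q^2(x,x)=1/k$, we get $E_2\simeq\mathcal E$ and $E_3\simeq(1+1/k)\mathcal E$. By (4),
$$D\simeq s\mathcal E+\Delta Y,\tag{6}$$
with a constant depending only on $\Pi$.

Finally, $|Y|\le\frac12E_2+O(\varepsilon\mathcal E)$, so $\pm Y\preceq\frac12\mathcal E$. Proposition 7 applies with $a_\pm=s\pm|\Delta|/2$. ∎

*Remark.* For the donation game, $Z=|\xi|-\frac w2\big((b-c)E_1+bE_2\big)$. Expanding $K(\lambda,Z)$ at fixed $N$ gives
$$N\rho_1=1+\tfrac w2\big(b(N/k-2)-c(N-2)\big)+O_N(w^2).$$
This is the formula of [C13], with payoffs divided by $k$.

## 4. Two dimensions: proof of Theorem 2

By (6) and Proposition 7, it suffices to show that $\pm Y\preceq\eta\mathcal E$ for each $\eta>0$, with one constant for $\mathbb Z^2$ and all large tori.

We use one external estimate [CMP, Proposition 1.3]. Consider three independent walks on $\mathbb Z^2$ started from distinct fixed sites, with a symmetric, irreducible, finite-range step law whose covariance is a multiple of the identity. The probability that no two collide by time $T$ is $O((\log T)^{-3})$. On a torus this probability can only be smaller.

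Fix a large $T$ and let $\varepsilon\le1/T$. By Lemma 6, $P_tY\simeq Y$ and $P_t\mathcal E\simeq\mathcal E$ for $t\le T$, with constant $C_T$. Lift configurations and walks on a torus to $\mathbb Z^2$, and define
$$\Phi(u,v)=\sum_{x\in V}\varphi(x)\,e(x+u,x+v).$$
This is a pseudometric on $\mathbb Z^2$, and
$$\Phi(u+y,v+y)=e^{O(\varepsilon|y|)}\Phi(u,v),\qquad\Phi(u,v)\le Ce^{C(|u|+|v|)}\mathcal E.\tag{7}$$
Let $W$ be a rate-two walk from $0$, and put $\bar\Phi=\mathbb E\,\Phi(0,W_T)$. From now on take $U_1=0$.

**Step 1: $\bar\Phi\preceq C(\log T)\,\mathcal E$.** The difference $B^2-B^1$ is a rate-two walk, started from a uniform neighbour of $0$ and absorbed at $0$. Decompose the path of $W$ on the graph at its last exit from $0$. This gives
$$\bar\Phi=\int_0^T2\,\mathbb P(W_{T-t}=0)\,\mathbb E\,\Phi(0,B^2_t-B^1_t)\,dt.$$
By (7), the last expectation is $2P_t\mathcal E+O(C_T\varepsilon\mathcal E)$. Hence
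$$\bar\Phi\simeq4\mathcal E\int_0^T\mathbb P(W_t=0)\,dt.$$
The integral is at most $C\log T$ on $\mathbb Z^2$, and also on tori of side at least $M_0(T)$.

**Step 2: $\|\Phi(B^0_T,B^2_T)\|_{L^2}\le C\bar\Phi$.** For $|y|,|z|\le\sqrt T$, the triangle inequality and (7) give
$$\Phi(0,z)\le\Phi(0,z+y)+C\,\Phi(0,y).$$
By the local limit theorem, the lifted walk satisfies $\mathbb P(W_T=y)\ge1/(CT)$ for $|y|\le2\sqrt T$. Averaging over $y$ therefore gives $\Phi(0,z)\le C\bar\Phi$.

A general $z$ is a sum of $O(1+|z|/\sqrt T)$ such steps, so $\Phi(0,z)\le Ce^{C|z|/\sqrt T}\bar\Phi$. The exponential moments of $|B^i_T|/\sqrt T$ are bounded in $T$, which proves the claim.

**Step 3: the cubic term is small.** By duality,
$$P_TY=\tfrac12\,\mathbb E\sum_x\varphi(x)\,e(x+B^0_T,x+B^2_T)\,\big(\xi(x+B^3_T)-\tfrac12\big).$$
Write $u=B^0_T$ and $v=B^2_T$. If these two walks have coalesced, the sum vanishes. If $B^3$ has coalesced with exactly one of them, the sum is
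$$\pm\tfrac12\sum_x\varphi(x)\big(\xi(x+v)-\xi(x+u)\big),$$
with the sign determined by which one.

The coalescing system is invariant in law under $B\mapsto-B$. Adding the terms for $(u,v)$ and $(-u,-v)$ gives
$$\pm\tfrac12\sum_x\big(\varphi(x)-\varphi(x+u+v)\big)\big(\xi(x+v)-\xi(x+u)\big).$$
By (7), these events contribute $O(C_T\varepsilon\mathcal E)$.

On the remaining event the three walks have not collided, and the sum is at most $\Phi(u,v)$ in absolute value. Cauchy–Schwarz, Step 2 and the non-collision estimate give
$$|P_TY|\le C(\log T)^{-3/2}\,\bar\Phi+C_T\varepsilon\mathcal E.$$
By Step 1, $\pm Y\simeq\pm P_TY\preceq C(\log T)^{-1/2}\mathcal E$. Taking $T$ large finishes the proof. ∎

## 5. Averaging, and the proof of Theorem 4

Let $V$ be finite and let $\|\cdot\|_2$ be the norm of $L^2(\pi)$. Let $H=H^1$ be a local functional with weight 1. Fix $T\ge1$ and put
$$\zeta=T\pi_{\max}+e^{-gT}/g.$$
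Coalescence by time $T$ partitions $\{0,1,2,3\}$ into blocks. Let $\hat H(X)$ be the expectation of $h_{U_1}$ when the blocks receive independent strategies with law $X$. For two strategies we identify $X$ with the frequency of strategy 1, and write $p=|\xi|/N$.

**Lemma 8.** *Assume $\zeta\le1$.*

*(a) The partition changes during $(T,t]$ with probability at most $C(t\pi_{\max}+e^{-2gT}/g)$.*

*(b) $|P_{2T}H(\xi)/N-\hat H(p(\xi))|\le C\zeta$ for all $\xi$.*

*(c) For two strategies, there is $v:V\to[0,C]$ with $\|v\|_2\le C\sqrt\zeta$ such that, for all $\xi$,*
$$\big|P_{2T}H(\xi)-\hat H'(0)|\xi|\big|\le\langle v,\xi\rangle+Cp|\xi|.$$

*Proof.* (a) Independent walks from $U_i$ and $U_j$ are together at time $r$ with probability
$$\sum_z\pi(z)\,(q^{|i-j|}q_{2r})(z,z)\le\pi_{\max}+e^{-2gr}.$$
After a meeting, they stay together for a unit of time with probability at least $e^{-2}$. Integrate over $r\in[T,t+1]$.

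(b) After time $T$, let the blocks move independently, and call the resulting positions $\tilde B^i$. Couple these with the $B^i$ so that they agree at time $2T$ outside the event $\mathcal B$ that the partition changes during $(T,2T]$. By (a), $\mathbb P(\mathcal B)\le C\zeta$.

Given the history up to time $T$, the blocks now receive independent strategies. The block at $z$ receives strategy $l$ with probability $u_l(z)$, where $u_l=q_T1_{\{\xi=l\}}$. Each $B^i_T$ has law $\pi$, and $\|u_l-p_l\|_2\le e^{-gT}$. So replacing $u_l$ by $p_l$ costs at most $Ce^{-gT}$.

(c) Since $h_x$ vanishes on the zero tuple, the coupling error is at most
$$CN\sum_i\mathbb E\big[\xi(B^i_{2T})+\xi(\tilde B^i_{2T});\mathcal B\big]=\langle v_1,\xi\rangle,$$
where
$$v_1(z)=C\sum_i\big(\mathbb P(\mathcal B\mid B^i_{2T}=z)+\mathbb P(\mathcal B\mid\tilde B^i_{2T}=z)\big).$$
The function $v_1$ is bounded, and $\pi(v_1)\le C\zeta$.

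Put $u=q_T\xi$. In the independent system, the conditional mean of $h_{U_1}$ is
$$\sum_{\text{blocks }J}h_{U_1}(1_J)\,u(B^J_T)+O\Big(\sum_iu(B^i_T)^2\Big).$$
The error term has mean $O(\pi(u^2))$, and $\pi(u^2)\le p^2+e^{-2gT}p$.

The main term has mean $\pi(ru)=\pi(\xi\,q_Tr)$, where
$$\pi(z)r(z)=\mathbb E\sum_Jh_{U_1}(1_J)\,1\{B^J_T=z\}.$$
Here $|r|\le C$ and $\pi(r)=\hat H'(0)$. So we may take $v=v_1+|q_Tr-\pi(r)|+Ce^{-2gT}$. ∎

Let $D_i$ be the local functional with
$$h(l_0,\dots,l_3)=(1_{l_2=i}-1_{l_0=i})\,\Pi(l_2,l_3).$$
Summing over the three partitions of $\{0,2,3\}$ that separate 0 from 2 gives
$$\hat D_i(X)=X_i\Big(\alpha\sum_j(\Pi_{ii}-\Pi_{jj})X_j+\beta\sum_j(\Pi_{ij}-\Pi_{ji})X_j+\chi\big((\Pi X)_i-X\cdot\Pi X\big)\Big).$$
This equals $X_i((\tilde\Pi X)_i-X\cdot\tilde\Pi X)$.

*Proof of Theorem 4.* Put $\eta=(w+\pi_{\max})T$, so that $\zeta\le\eta$. We may assume $\eta\le1$. Let
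$$Z_i=p_i+\frac wN\int_0^{2T}P_tD_i\,dt.$$
By (1), (2), Lemma 6 and Lemma 8(b),
$$|Z_i-p_i|\le C\eta,\qquad|\nabla_xZ_i|\le C\pi(x),\qquad L_wZ_i=w\big(\hat D_i(p)+O(\eta)\big).$$
The martingale part of $Z_i$ has jumps at most $C\pi_{\max}$. Its predictable quadratic variation up to time $t_0/w$ is at most $Ct_0\pi_{\max}/w$. By Bernstein's inequality for martingales, its modulus exceeds $a$ by that time with probability at most $2\exp(-a^2w/(Ct_0\pi_{\max}))$. Outside these events, Gronwall's inequality gives the claim. ∎

## 6. Expanders: proof of Theorem 3

Now $1/C\le m\le C$, and we may assume $g\le1$. Let $T\to\infty$ so slowly that $T=o(N)$ and $C_T\sqrt w\to0$ for all the constants $C_T$ below. Enlarge $\zeta$ so that it also bounds the distance of the four coefficients from their limits. Then $\zeta\to0$ and $N\zeta\to\infty$.

Put
$$\Gamma^\varphi=\tfrac12\sum_xm(x)^2\varphi(x)\delta_x,\qquad\Gamma=\Gamma^1,\qquad D=D^1.$$
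The Poincaré inequality gives
$$\Gamma\ge\langle\xi,(1-q)\xi\rangle/C\ge Np(1-p)/C.\tag{8}$$

To see that $\nu>0$, start the voter model from independent fair strategies. Then $\mathbb E\,\Gamma(\xi_T)/N\to\nu/4$. The martingale $p(\xi_t)$ has mean $\frac12$ and variance $O(T/N)$ at time $T$. So (8) gives $\nu\ge1/C$.

### 6.1. Proof of (a)

Up to errors $O(\zeta)$, we have $\hat\Gamma(u)=\nu u(1-u)$ and $\hat D(u)=\nu\sigma(u)u(1-u)$. By Lemma 6, $|P_tD|$ and $P_t\Gamma$ are at most $CN\min(p,1-p)$. Lemma 8(b) and (8) now give
$$|P_{2T}D-\sigma(p)P_{2T}\Gamma|\le C\,\Gamma\min\Big(1,\frac\zeta{p(1-p)}\Big).\tag{9}$$

Define
$$Z=|\xi|+w\int_0^{2T}\big(P_tD-\sigma(p)P_t\Gamma\big)\,dt.$$
By Lemma 6, $|\nabla_xZ|=m(x)(1+O(wT))$ and $Z/N=p+O(wTp(1-p))$.

Since $\sigma$ is affine, $L\sigma(p)=0$ and $\nabla_x\sigma(p)=O(1/N)$. So (1), (2), Lemma 6 and the product rule give
$$L_wZ=w\sigma(p)\Gamma+w\big(P_{2T}D-\sigma(p)P_{2T}\Gamma\big)+O\big((w^2T+wT/N)\Gamma\big).$$

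For a function $a$ on $[0,1]$, bounded by $C$ and with Lipschitz constant at most $C/\zeta=o(N)$, put
$$F_a(z)=\int_0^z\exp\Big(-\Lambda\int_0^{y/N}a\Big)\,dy.$$
For bounded $t$,
$$F_a(z+t)-F_a(z)=F_a'(z)\big(t-\tfrac12w\,a(z/N)\,t^2+o(w)\big).$$
Combining this with (9) and the formula for $L_wZ$, we obtain
$$\big|L_wF_a(Z)-w\Gamma F_a'(Z)\,(\sigma-a)(Z/N)\big|\le w\Gamma F_a'(Z)\,\theta(Z/N).\tag{10}$$
Here
$$\theta(u)=C\min\Big(1,\frac\zeta{u(1-u)}\Big)+o(1),$$
where the $o(1)$ term does not depend on $u$. In particular $\int_0^1\theta\to0$.

By (10), $F_{\sigma-\theta}(Z)$ is a submartingale and $F_{\sigma+\theta}(Z)$ is a supermartingale. Also $F'_{\sigma\pm\theta}(z)=e^{-\Lambda\Psi(z/N)+o(\Lambda)}$, uniformly in $z$. Optional stopping gives
$$\frac{F_{\sigma-\theta}(Z(\xi))}{F_{\sigma-\theta}(N)}\le\rho(\xi)\le\frac{F_{\sigma+\theta}(Z(\xi))}{F_{\sigma+\theta}(N)}.\tag{11}$$

The denominators are $NIe^{o(\Lambda)}$. For a single mutant at $x$, the numerators are $m(x)(1+O(wT))$, and $wT=o(\Lambda)$. Averaging over $x$ proves the first claim.

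Exchanging the strategies replaces $\Psi(u)$ by $\Psi(1-u)-\Psi(1)$. Since $\Psi(1)=\sigma(\frac12)$, the second claim follows. ∎

### 6.2. Proof of (c)

Let $u_*$ be the zero of $\sigma$, and put $h_*=\Psi(u_*)-\max(\Psi(0),\Psi(1))$. Fix a small $\epsilon>0$. Both $N$ and $1/w$ are $e^{o(\Lambda)}$.

*Upper bound.* Take $a=\min(\sigma,0)-\theta-\epsilon$. Then $F_a'\ge1$, and (10) gives $L_wF_a(Z)\ge\epsilon w\Gamma\ge\epsilon w/C$ before absorption. Therefore
$$\mathbb E\tau\le\frac{CF_a(N)}{\epsilon w}\le\exp\big(\Lambda(\Psi(u_*)-\Psi(1)+\epsilon+o(1))\big).$$
Exchanging the strategies gives the same bound with $\Psi(0)$ in place of $\Psi(1)$. Now use Markov's inequality.

*Lower bound.* Let $C_0$ bound the jumps of $Z$, and let $\mathcal W=\{|Z-Nu_*|\le C_0\}$. Start from $Z=z>Nu_*+C_0$, and write $F=F_{\sigma+\theta}$. The probability of absorption before reaching $\mathcal W$ is at most
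$$\frac{F(z)-F(Nu_*)}{F(N)-F(Nu_*)}\le\exp\big(\Lambda(\Psi(1)-\Psi(z/N)+o(1))\big).$$
The symmetric bound holds below $\mathcal W$, using $F_{\sigma-\theta}$.

So the process reaches $\mathcal W$ with probability tending to 1. Each later excursion from $\mathcal W$ ends in absorption with probability at most $e^{-\Lambda(h_*-o(1))}$. With probability tending to 1, there are therefore at least $e^{\Lambda(h_*-\epsilon)}$ jumps before $\tau$. The total jump rate is at most $N$, so $\tau\ge e^{\Lambda(h_*-2\epsilon)}$ with probability tending to 1. ∎

### 6.3. Proof of (b)

A rare mutant may sit in an atypical region of the graph, where the error $v$ of Lemma 8(c) is not small. We compensate by reweighting the vertices.

**Lemma 9.** *Let $v\ge0$ and $\eta=5\|v\|_2/g$. There is $\psi\ge0$ with $\|\psi\|_2\le w\eta/2$ and*
$$(1-q)\psi\ge w(v-\eta)+\tfrac g3\psi.$$

*Proof.* Let $q'=(1+q)/2$, let $\psi_0=0$, and define
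$$\psi_{j+1}=(1+g/4)\big(q'\psi_j+\tfrac w2(v-\eta)\big)_+.$$
This sequence increases. If $\|\psi_j\|_2\le w\eta/2$, then $\pi(\psi_j)\le w\eta/2$, so the positive part is at most $|q'\psi_j-\pi(\psi_j)|+wv/2$. Hence
$$\|\psi_{j+1}\|_2\le(1+g/4)\big(1-g/2+g/5\big)\,w\eta/2\le w\eta/2.$$
The limit $\psi$ satisfies $\psi/(1+g/4)\ge q'\psi+\frac w2(v-\eta)$. Rearranging gives the claim. ∎

By (a) and a subsequence argument, we may assume $\Lambda\to\infty$. The hypotheses imply $\Psi>0$ on $(0,1]$, so $I\sim1/(\Lambda\sigma(0))$. We must show $\rho_1\sim w\sigma(0)$.

Fix $0<\epsilon<\sigma(0)$ and a sign $\iota=\pm1$. The sign $+1$ will give the lower bound and $-1$ the upper bound. Put
$$a=\sigma(0)-\iota\epsilon,\qquad\lambda=wa>0,\qquad H^\varphi=D^\varphi-a\Gamma^\varphi.$$
Then $\hat H'(0)=\iota\epsilon\nu+o(1)$. Take $v$ from Lemma 8(c) and $\psi$ from Lemma 9, so that $\eta\to0$. Set
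$$\varphi=(1+\psi)^{-\iota},\qquad\omega=\psi/(1+\psi).$$

**The weight.** We have $\iota(q-1)\varphi\ge\frac{\varphi}{1+\psi}\,(1-q)\psi$. This is an equality for $\iota=-1$, and follows from convexity for $\iota=1$. Thus, for small $w$,
$$\iota(q-1)\varphi\ge\varphi\,\big(w(v-\eta)+\tfrac g4\omega\big).\tag{12}$$
Lemma 9 also gives $\pi(\varphi)\to1$ and $q\psi\le\psi+w$. Since degrees are bounded,
$$\psi(y)+w\le C^{\mathrm{dist}(y,z)}(\psi(z)+w),\qquad\varphi(y)\le C^{\mathrm{dist}(y,z)}\varphi(z).\tag{13}$$
In particular, Lemma 6 gives $|\nabla_zP_tH^\varphi|\le C_T\varphi(z)$ for $t\le2T$.

**The drift.** Let $\xi'=\xi\,1\{\psi\le\sqrt w\}$. Removing the other 1-players one at a time gives
$$|P_{2T}H^\varphi(\xi)-P_{2T}H^\varphi(\xi')|\le C_T\langle\varphi,\xi-\xi'\rangle\le C_Tw^{-1/2}\langle\varphi\omega,\xi\rangle.$$
Since $|\varphi-1|\le\psi$, Lemma 6 and (13) give $|\nabla_zP_{2T}H^{\varphi-1}|\le C_T\sqrt w$ whenever $\xi'(z)=1$. Hence
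$$|P_{2T}H^\varphi(\xi')-P_{2T}H^1(\xi')|\le C_T\sqrt w\,|\xi'|.$$
Apply Lemma 8(c) to $\xi'$, on whose support $\varphi=1+O(\sqrt w)$. We obtain
$$\big|P_{2T}H^\varphi(\xi)-\iota\epsilon\nu\langle\varphi,\xi\rangle\big|\le\langle\varphi v,\xi\rangle+(Cp+o(1))\langle\varphi,\xi\rangle+C_Tw^{-1/2}\langle\varphi\omega,\xi\rangle.\tag{14}$$

Now put
$$\tilde Z=\langle\varphi,\xi\rangle+w\int_0^{2T}P_tH^\varphi\,dt.$$
Then $\tilde Z=(1+o(1))\langle\varphi,\xi\rangle$ and $|\nabla_x\tilde Z|=(1+o(1))m(x)\varphi(x)$. Also
$$\sum_xm(x)\varphi(x)\delta_x\le\langle\varphi+q\varphi,\xi\rangle\le C\langle\varphi,\xi\rangle.$$
So (1), (2) and Lemma 6 give
$$L_w\tilde Z=\langle(q-1)\varphi,\xi\rangle+wP_{2T}H^\varphi+\lambda\Gamma^\varphi+o(w)\langle\varphi,\xi\rangle.$$
Insert (12) and (14). The terms containing $v$ cancel. The terms containing $\omega$ have the favourable sign, because $C_T\sqrt w\to0$. Therefore
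$$\iota\big(L_w\tilde Z-\lambda\Gamma^\varphi\big)\ge w\big(\epsilon\nu-Cp-o(1)\big)\langle\varphi,\xi\rangle.\tag{15}$$

**The noise.** With $f_\lambda$ as in Section 3, write
$$f_\lambda(z+t)-f_\lambda(z)=e^{-\lambda z}(t-J(t)),\qquad J(t)=(e^{-\lambda t}-1+\lambda t)/\lambda.$$
The function $J$ is convex and $J(0)=0$. We have $\varphi\le1$ when $\iota=1$, and $\varphi\ge1$ when $\iota=-1$. In both cases,
$$\iota J(\nabla_x\tilde Z)\le\iota\,\varphi(x)\,J\big(\nabla_x\tilde Z/\varphi(x)\big)=\iota\,\tfrac\lambda2\,m(x)^2\varphi(x)(1+o(1)).$$
Summed against the flip rates, the right side is $\iota\lambda\Gamma^\varphi+o(w)\langle\varphi,\xi\rangle$.

By (15), there is therefore a constant $u_1=u_1(\epsilon)\in(0,1)$ such that $\iota L_wf_\lambda(\tilde Z)\ge0$ whenever $p\le u_1$.

**Conclusion.** Start from a uniformly placed mutant, and stop when $p=0$ or $p>u_1$. Let $Q$ be the probability of the second outcome. The initial mean of $\tilde Z$ is $(1+o(1))\pi(\varphi)\to1$.

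For $\iota=1$, the initial value of $\tilde Z$ is bounded and $f_\lambda\le1/\lambda$. Optional stopping gives
$$Q\ge(1-o(1))\,w(\sigma(0)-\epsilon).$$
For $\iota=-1$, we have $f_\lambda(z)\le z$, and $\tilde Z\ge u_1N/2$ when $p>u_1$. Since $\Lambda\to\infty$,
$$Q\le(1+o(1))\,w(\sigma(0)+\epsilon).$$

Finally, $\Psi$ is bounded below by a positive constant on $[u_1/2,1]$. So (11) shows that $\rho(\xi)\to1$ uniformly over configurations with $p>u_1$. Hence $\rho_1\sim Q$. Let $\epsilon\downarrow0$. ∎

## 7. Random regular graphs: proof of Theorem 5

Random $k$-regular graphs have spectral gap bounded below with probability tending to 1 [F], and they converge locally to the $k$-regular tree. By Lemma 8(a), the coefficients converge in probability to their values on the tree with $T=\infty$.

Put $r=1/(k-1)$. On the tree, two walks at distance $j$ meet with probability $r^j$. So $\nu=1-r$. The distance from $U_0$ to $U_2$ is 2 with probability $(k-1)/k$, and is otherwise 0. The distance from $U_0$ to $U_3$ is 3 with probability $((k-1)/k)^2$, and is otherwise 1. Hence
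$$\alpha+\beta+\chi=\frac{k-1}k(1-r^2)=\nu,$$
$$\alpha-\beta=\mathbb P(B^2,B^3\text{ meet})-\mathbb P(B^0,B^3\text{ meet})=\Big(\frac{k-1}k\Big)^2(r-r^3)=\frac\nu k.$$

For three coalescing walks, let $\ell_t$ be the number of edges in the subtree they span. While $\ell_t>0$, there are two kinds of move.

* A particle at a leaf of this subtree decreases $\ell$ by 1 with probability $1/k$, and otherwise increases it by 1. This preserves the mean of $r^\ell$.
* A particle lying strictly between the other two leaves $\ell$ unchanged with probability $2/k$, and otherwise increases it by 1. Since $k\ge3$, this strictly decreases the mean of $r^\ell$.

So $r^{\ell_t}$ is a bounded supermartingale, equal to 1 once all three walks have coalesced. Start the walks on a geodesic, with gaps $i,j\ge1$. The first step strictly decreases the mean, so all three coalesce with probability strictly less than $r^{i+j}$.

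By inclusion–exclusion, the probability that no two walks meet is strictly less than
$$1-r^i-r^j-r^{i+j}+2r^{i+j}=(1-r^i)(1-r^j).$$

If $U_0\ne U_2$, the points $U_0,U_2,U_3$ lie on a geodesic. The gaps are $(1,1)$ with probability $1/k$, and $(2,1)$ otherwise. Thus
$$\chi<\frac{k-1}k\Big(\frac1k(1-r)^2+\frac{k-1}k(1-r)(1-r^2)\Big)=\chi_{\rm ON}.$$

Finally, the walks can reach arbitrarily large mutual distances without meeting. A union bound over the three pairs then gives $\chi>0$. ∎
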